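\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TC}{\mathrm{TC}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\occ}{occ}
\DeclareMathOperator{\pred}{pred}
\DeclareMathOperator{\sub}{sub}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Universal tree balancing with nearly minimal size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ganardi and Lohrey proved that DLOGTIME-uniform $\TC^0$ can turn a term of size $n$ into a tree straight-line program of depth $O(\log n)$ and size $O(n/\log n)$. We keep the complexity class and the depth, and obtain a size that is close to the minimum on every input. If the smallest tree straight-line program for the term, of any depth, has size $g$, then the output has size $O(g \log y/\log\log y)$, where $y = 16 + n/(g\log_\sigma n)$ and $\sigma$ is the number of symbols. This is $O(n/\log_\sigma n)$, and it is also $O(g\log n/\log\log n)$. The best published approximation ratio was $O(\log(n/g))$, achieved by sequential algorithms. The result carries over to strings, semiring expressions and regular expressions.
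\end{abstract}

\maketitle

\section{Introduction}

To balance an expression is to replace it by an equivalent expression or circuit of logarithmic depth. The classical results are due to Spira \cite{Spira} for Boolean expressions and to Brent \cite{Brent} for arithmetic expressions. A large part of the work can be done without knowing what the symbols mean. One builds the syntax tree from subterms and contexts (terms with one hole), and constructs repeated pieces only once. The resulting circuit is a \emph{tree straight-line program}, or TSLP. For many algebras, a TSLP translates gate by gate into a circuit over the algebra itself.

Ganardi, Hucke, Je\.z, Lohrey and Noeth \cite{GHJLN} showed that a term of size $n$ with $\sigma$ symbols of bounded rank has a TSLP of depth $O(\log n)$ and size $O(n/\log_\sigma n)$, computable in logarithmic space. The \emph{universal balancing theorem} of Ganardi and Lohrey \cite[Theorem~5.2]{GL} lowers the complexity, for a fixed alphabet, to DLOGTIME-uniform $\TC^0$. Balancing is thus available inside $\mathrm{NC}^1$ and below.

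The size bound of these results is optimal in the worst case, but it can be exponentially larger than the size $g$ of a smallest TSLP for the given term. Bounds in terms of $g$ are known for sequential algorithms. Je\.z and Lohrey \cite{JL} obtained the approximation ratio $O(\log(n/g))$, extending results for strings by Rytter \cite{Rytter} and Charikar et al.\ \cite{Charikar}. Ganardi, Je\.z and Lohrey \cite{GJL} later showed that any TSLP can be balanced in linear time at the price of a constant factor in size. Together these give depth $O(\log n)$ and size $O(g+g\log(n/g))$, which to our knowledge is the best published guarantee of this kind. The algorithm of \cite{JL} runs through $\Theta(\log n)$ phases, each of which makes global choices based on the result of the previous phase. We are not aware of an earlier $\TC^0$ algorithm with a polylogarithmic ratio, even for strings and without a bound on the depth.

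\subsection{Main results}

We show that balancing and approximation can be done together in $\TC^0$. Let $d$ be the number of distinct subterms of the input, and put
\[
M = \min\Big\{\frac{n}{\log_\sigma n},\, d\Big\}, \qquad \lambda(y) = \frac{\log (y+16)}{\log\log(y+16)} .
\]
Our main result (Theorem~\ref{thm:main}) states that for terms of bounded rank one can compute in DLOGTIME-uniform $\TC^0$ a TSLP of
\[
\text{depth } O(\log n) \quad\text{and size } O\big(g\cdot\lambda(M/g)\big).
\]
The alphabet may be part of the input. As in \cite{GL}, the output comes in extended connection representation. The size bound has three consequences.
\begin{itemize}
\item It is $O(n/\log_\sigma n)$, so the theorem contains the one from \cite{GL}. It is also $O(d)$.
\item It is $O(g\log n/\log\log n)$, which is below the ratio of the sequential algorithms cited above. Charikar et al.\ \cite{Charikar} showed that a polynomial-time ratio of $o(\log n/\log\log n)$, already for strings, would improve on Yao's approximation for addition chains \cite{Yao}.
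\item The ratio improves as the term becomes less compressible. For example, it is $O(\log\log n/\log\log\log n)$ if $g \ge n/(\log n)^{O(1)}$.
\end{itemize}

The proof has three steps. Section~\ref{sec:hier} shows that an explicitly given recursive decomposition of a term can be balanced in $\TC^0$, while the number of distinct pieces grows only by a constant factor. For this we combine the symmetric centroid decomposition of \cite{GJL} with the alphabetic codes of Gilbert and Moore \cite{GM}. Section~\ref{sec:words} compresses words in $\TC^0$. Section~\ref{sec:terms} reduces terms to words.

The algorithm for words cuts its input at local minima of a hash function and treats periodic regions separately. This idea comes from locally consistent parsing, in particular from synchronizing sets \cite{KK} and partitioning sets \cite{BGP}. Counting the resulting blocks with a string attractor \cite{KP} follows Christiansen et al.\ \cite{CEKNP}, and a saving of $\log_\sigma n$ inside the logarithm appears for run-length grammars in \cite{KNO}. To reach constant depth, we define the cuts at each length scale without reference to the other scales and align them afterwards. To get below a logarithmic ratio, we use few scales and share frequent sequences of blocks, which play the role of the precomputed powers in methods for addition chains.

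\section{Preliminaries}

Logarithms are binary unless a base is shown. We assume that $n$ is sufficiently large whenever this is convenient. The function $\lambda$ is increasing for $y\ge 0$ and satisfies $2 \le \lambda(y) = O(1+y)$.

\subsection{Terms and tree straight-line programs}

We fix a bound $r\ge 1$ on the ranks of all symbols. Constants in $O$-notation may depend on $r$, but not on the ranked alphabet $\Sigma$. A term is an ordered tree labelled by $\Sigma$ in accordance with the ranks. A \emph{context} is defined likewise, except that exactly one leaf is a hole $\bullet$. The size $|t|$ counts the nodes other than the hole. We write $c(t)$ for the result of putting $t$ into the hole of $c$.

Following \cite{GL}, let $\A(\Sigma)$ be the algebra whose two sorts are the terms and the contexts, with these operations:
\begin{itemize}
\item every $f \in \Sigma$, acting on terms;
\item for $f$ of rank $k\ge i \ge 1$, the map $\hat f_i$ that sends terms $t_1,\dots,t_{k-1}$ to the context $f(t_1,\dots,t_{i-1},\bullet,t_i,\dots,t_{k-1})$;
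\item $\sub(c,t) = c(t)$ and $c\circ c' = c(c')$, for contexts $c,c'$ and terms $t$.
\end{itemize}
A \emph{TSLP} for $t$ is a circuit over $\A(\Sigma)$ with value $t$. Its size is its number of gates, and its depth is the length of a longest path. These are the normal form TSLPs of \cite{GL}. For bounded rank, admitting arbitrary linear straight-line tree grammars changes the minimal size only by a constant factor \cite{LMS}.

\subsection{Words}

A \emph{straight-line program} (SLP) is an acyclic system of rules $X\to a$ and $X\to YZ$, one for each variable $X$. The word derived from $X$ is its value $\val(X)$. A \emph{bracketing} of a nonempty word $w$ is a term over the letters and binary concatenation that evaluates to $w$. We represent it by the intervals of positions that its subterms occupy. The \emph{cost} of a list of bracketings is the number of distinct subterms in the whole list.

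We use the theorem of Fine and Wilf \cite{FW}: a word of length at least $p+p'$ with periods $p$ and $p'$ also has period $\gcd(p,p')$.

\subsection{Circuit complexity and descriptive complexity}

Throughout, $\TC^0$ means DLOGTIME-uniform $\TC^0$. Its functions are those definable in FOM, first-order logic with order, BIT and majority quantifiers \cite{BIS,Imm}. They are closed under composition. In FOM one can count, do arithmetic and form sums with polynomially bounded numbers, and quantify over strings of $O(\log n)$ bits. In particular, one can run an FOM-computable function on polynomially many parameter values and select a result that minimizes an FOM-computable number.

Input terms are strings with parentheses, in which symbols are written in binary. The corresponding tree with its ancestor relation is FOM-computable \cite[Lemma~4.1]{EJT}. The depth-first order and the equality of subterms are then FOM-definable.

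The \emph{extended connection representation} (EC-representation) of a circuit lists, in addition to the circuit, the triples $(u,\rho,v)$ such that the sequence $\rho$ of argument numbers leads from gate $u$ to gate $v$. In \cite{GL} the length of $\rho$ is bounded by the logarithm of the circuit size. Our circuits can be very small, so we list the triples for \emph{all} paths. At depth $O(\log n)$ there are $n^{O(1)}$ of them.

From a term of depth $O(\log n)$ with its ancestor relation, one can compute in FOM the circuit with one gate for each distinct subterm, in EC-representation. Indeed, the triples are the images of the ancestor--descendant pairs of the term; see \cite[Lemmas~3.2 and~3.5]{GL}.

\section{Hierarchies}\label{sec:hier}

We work with a relaxed form of the hierarchical definitions of \cite{GL}, in which pieces need not be connected. Let $t$ be a term of size $n$ whose node set $V$ is ordered depth-first. Edges point from parents to children.

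A \emph{hierarchy} $\Hi$ is a family of nonempty subsets of $V$ that contains $V$, and in which any two members are disjoint or comparable. It is a tree under inclusion, so we can speak of children and of depth. It is \emph{$c$-bounded} if it contains all singletons, each member has at most $c$ children, and at most $c$ edges of $t$ enter or leave each member. We say \emph{bounded} if $c$ is a constant.

Two members $Z,Z'$ of equal size are \emph{equivalent} if the order-preserving bijection $Z\to Z'$ is an isomorphism for the labels and the $i$-th-child relations, and maps the members contained in $Z$ onto the members contained in $Z'$. The equivalence classes are called \emph{types}. A hierarchy is represented by an index set and a membership relation. Inclusion and equivalence are then FOM-definable.

\subsection{Balancing a hierarchy}

\begin{proposition}\label{prop:balance}
For each constant $c \ge 2$ there is an FOM-computable function that maps a $c$-bounded hierarchy with $m$ types to a $2c$-bounded hierarchy of depth $O(\log n)$ with at most $3m$ types.
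\end{proposition}

\begin{proof}
Let $\occ(Z)$ be the number of members equivalent to $Z$. From a parent to a child the size decreases and $\occ$ does not decrease. As in \cite{GJL}, call a child \emph{heavy} if it has the same pair $(\lfloor\log |Z|\rfloor,\lfloor\log\occ(Z)\rfloor)$ as its parent, and \emph{light} otherwise. A downward path meets at most $2\log n$ light children.

A member has at most one heavy child, because the sizes of its children add up. If members of type $\theta$ were heavy children of members of two different types $\eta,\eta'$, then $\occ(\theta)\ge\occ(\eta)+\occ(\eta')$, which is equally impossible. So the heavy-child relation partitions the types into paths.

Fix such a path $\theta_1,\dots,\theta_p$, listed downwards. Let $n_i$ be the size of the members of type $\theta_i$, let $o_i=\occ(\theta_i)$, and put $n_{p+1}=o_0=0$. Define
\[
\omega_i=(n_i-n_{i+1})\,o_p+(o_i-o_{i-1})\,n_1>0, \qquad \omega=\sum_{i=1}^p\omega_i=2n_1o_p,
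\]
and $z_i=(\omega_1+\dots+\omega_{i-1}+\omega_i/2)/\omega$. Call a nonempty interval of indices \emph{dyadic} if it equals $\{i : a2^{-h}\le z_i<(a+1)2^{-h}\}$ for some integers $a,h\ge0$. The dyadic intervals form a binary tree with $2p-1$ nodes. Every other point has distance more than $\omega_i/(2\omega)$ from $z_i$, so the leaf $\{i\}$ has depth at most $\log(\omega/\omega_i)+2$.

Let $\J_i$ consist of the dyadic intervals contained in $[i,p]$, and of the intervals $[a,p]$ such that $a$ is the left end of a maximal one. This is a binary tree with root $[i,p]$. For $i>1$, the maximal dyadic intervals in $[i,p]$ are children of distinct ancestors of $\{i\}$ in the dyadic tree. Hence the depth of $\{j\}$ in $\J_i$ is at most
\begin{equation}\label{eq:depth}
\log(\omega/\omega_i)+\log(\omega/\omega_j)+O(1).
\end{equation}
The subtree of $\J_i$ below an interval $J$ depends only on $J$. It is the dyadic tree below $J$ if $J$ is dyadic, and otherwise it is $\J_a$, where $J=[a,p]$.

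A \emph{chain} is a maximal sequence of members in which each is the heavy child of the previous one. It has the form $Z_i\supset\dots\supset Z_p$, with types $\theta_i,\dots,\theta_p$ on one of the paths. Put $Z_{p+1}=\emptyset$ and $Z_{[a,b]}=Z_a\setminus Z_{b+1}$. Let $\Hi'$ consist of the sets $Z_J$ with $J\in\J_i$, for all chains. The set $Z_{[i,p]}$ is the top of the chain, and $Z_{[j,j]}$ is the union of the light children of $Z_j$ unless $Z_j$ is a singleton. Every light child, and in particular every singleton, is the top of a chain. So $\Hi'$ is a $2c$-bounded hierarchy.

Consider two sets $Z_J,Z'_J$ for the same path and the same $J=[a,b]$. The equivalence $Z_a\to Z'_a$ preserves the types of all smaller members, and hence the chains that start strictly inside $Z_a$. Since the subtree below $J$ depends only on $J$, it restricts to an equivalence $Z_J\to Z'_J$ in $\Hi'$. A path of $p$ types therefore contributes at most $3p$ types to $\Hi'$.

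To bound the depth, let $V=Y_1\supset\dots\supset Y_h$ be the tops of the chains on the way to a singleton, so that $h\le 2\log n+1$. For $a<h$, suppose that $Y_a=Z_i$ and that $Y_{a+1}$ is a light child of $Z_j$. Then $n_j-n_{j+1}\ge|Y_{a+1}|$. The number $o_i-o_{i-1}$ counts the members of type $\theta_i$ that are not heavy children. Every member equivalent to the parent of $Y_a$ has such a child. So $o_i-o_{i-1}\ge\occ(Y_{a-1})$, where $\occ(Y_0)$ is read as $1$. As $o_p<2o_i$ and $n_1<2n_i$, we get
\[
\frac{\omega}{\omega_i}\le\frac{4\occ(Y_a)}{\occ(Y_{a-1})},\qquad
\frac{\omega}{\omega_j}\le\frac{4|Y_a|}{|Y_{a+1}|}.
\]
The bounds \eqref{eq:depth} now telescope to $O(\log n)$.

Finally, two types lie on the same path if and only if they have comparable members with the same pair of rounded logarithms. This is FOM-definable, and the rest of the construction is counting and arithmetic.
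\end{proof}

\subsection{From hierarchies to tree straight-line programs}

We now split each member into boundedly many terms and contexts. Similar steps occur in \cite{LMS} and \cite[Section~4.3]{GL}.

\begin{proposition}\label{prop:tslp}
From a bounded hierarchy of depth $O(\log n)$ with $m$ types one can compute in FOM a TSLP for $t$ of size $O(m)$ and depth $O(\log n)$, in EC-representation.
\end{proposition}

\begin{proof}
A \emph{pattern} is a nonempty connected set of nodes that is left by at most one edge. It represents a term or a context. For a member $Z$, an \emph{exit path} is a downward path of at least one edge in which all nodes except the last belong to $Z$, and the last does not. A node is \emph{branching} in $Z$ if it starts two exit paths with different first edges. Since $O(1)$ edges enter or leave $Z$, there are $O(1)$ branching nodes, and deleting them from $Z$ leaves $O(1)$ connected components. We call these the \emph{parts} of $Z$.

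An edge that leaves a part either leaves $Z$ or ends in a branching node, so it starts an exit path. If there were two such edges, the lowest common ancestor of their upper ends would be a branching node inside the part. Thus every part is a pattern. Conversely, a pattern inside $Z$ contains no branching node, since both exit paths would have to leave it. So it lies in a single part of $Z$.

Let $\Pa$ be the set of all parts of all members. Let $P$ be a part of $Z$ and $P'$ a part of $Z'$. If $P$ meets $P'$ and $Z\subseteq Z'$, then $P\subseteq P'$. Hence $\Pa$ is a hierarchy, and $P\subsetneq P'$ implies $Z\subsetneq Z'$. In particular, $\Pa$ has depth $O(\log n)$.

Let $P\in\Pa$ have more than one node, and let $Z$ be the smallest member containing $P$. Then $P$ is a part of $Z$. Each part of a child of $Z$ is disjoint from $P$ or properly contained in $P$, and each $P'\subsetneq P$ in $\Pa$ lies in such a part. So $P$ has $O(1)$ children in $\Pa$. Its remaining nodes are branching in children of $Z$, so there are $O(1)$ of them.

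Contracting the children of a pattern $P \in \Pa$ thus gives a tree of bounded size. Reading this tree bottom-up yields a bounded term over $\A(\Sigma)$ that computes $P$ from its children. An uncontracted node with label $f$ uses $f$, or $\hat f_i$ and possibly $\circ$ if the hole lies in its $i$-th argument. A contracted child is joined to what lies below it by $\sub$ or $\circ$. Substituting these bounded terms into each other along $\Pa$ gives a term $e$ of depth $O(\log n)$ with value $t$. Its ancestor relation is definable from inclusion in $\Pa$.

Labels determine ranks, so an equivalence $Z\to Z'$ preserves which edges leave a set. It therefore maps the parts of the members inside $Z$ to those of the members inside $Z'$, and corresponding parts receive equal subterms of $e$. Thus $e$ has $O(m)$ distinct subterms. We output the circuit with one gate for each.
\end{proof}

\section{Compressing words in constant depth}\label{sec:words}

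This section contains the main construction. Here $n$ and $g$ are just numerical parameters.

\begin{proposition}\label{prop:words}
There is an FOM-computable function with the following property. It receives nonempty words $w_1,\dots,w_m$ and numbers $n,g,s$ in unary, where $T=w_1\cdots w_m$ has length $N\le n$, $1 \le m\le g\le n$ and $2\le s\le\log n$. It returns bracketings of $w_1,\dots,w_m$. Their cost is $O(g\,\lambda(N/(gs)))$ whenever the following two conditions hold.
\begin{enumerate}
\item[(A)] There is an SLP with at most $g$ variables, whose values have length at most $n$, such that $T$ is a product of at most $g$ factors of these values.
\item[(B)] There is a set $D$ of at most $g/s^3$ words such that every factor of $T$ of length at most $2s$ is a product of at most five words, each of which is a letter or belongs to $D$.
\end{enumerate}
\end{proposition}

The algorithm knows neither the SLP nor $D$. Put $y=N/(gs)$ and
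\[
B=\max\{2,\lfloor(\log(y+16))^{1/6}\rfloor\},\qquad \tau_0=1,\qquad \tau_k=sB^{k-1}\quad(k\ge1).
\]
Let $K\ge1$ be minimal with $\tau_K\ge N/g$. We call $0,\dots,K$ the \emph{levels}. Note that $\tau_k\ge2\tau_{k-1}$, that $\tau_K \le n^2$, and that
\begin{equation}\label{eq:param}
K+B^5=O(\lambda(y)).
\end{equation}

For the analysis we embed $T$ in the two-sided infinite word
\[
U=\cdots\square\square\; T\;\square^{5\tau_K}\val(X_1)\val(X_2)\cdots\val(X_{g'})\;\square\square\cdots ,
\]
where $\square$ is a new blank letter, $X_1,\dots,X_{g'}$ are the variables from (A), and $T$ occupies the positions $[0,N)$. The algorithm will only inspect positions below $N+5\tau_K$, which it knows. The letters are linearly ordered in any fixed way.

The word $U$ consists of $O(g)$ \emph{pieces}: the three blank stretches, the factors of $T$ from (A), and the displayed values. A \emph{border} is the first position of a piece. The next lemma is the standard construction of a string attractor from a grammar \cite{KP}.

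\begin{lemma}\label{lem:attractor}
There is a set $\Gamma$ of $O(g)$ positions such that every nonempty finite factor of $U$ has an occurrence containing a position of $\Gamma$.
\end{lemma}

\begin{proof}
Take $-1$, the borders, and for each rule $X\to YZ$ the position where $\val(Z)$ begins in the displayed copy of $\val(X)$. A blank factor has an occurrence ending at $-1$. Any other factor that avoids the borders is a factor of some $\val(X)$. If $\val(X)$ is as short as possible, the factor is the letter $\val(X)$ or crosses the split of the rule for $X$.
\end{proof}

\subsection{Anchors and cuts}

Fix a level $k$ and write $\tau=\tau_k$. The following notions refer to this level. The \emph{window} at $x\in\Z$ is $U[x,x+3\tau)$. The position $x$ is \emph{periodic} if the least period $p$ of its window is at most $\tau$. In that case $p$ is the \emph{period} of $x$, and the least cyclic shift of the primitive word $U[x,x+p)$ is its \emph{root}. We use two facts.
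\begin{enumerate}
\item[(P1)] If $x<x'\le x+\tau$ are periodic, then all positions in $[x,x']$ are periodic with the same period $p$ and the same root, and $U[x,x'+3\tau)$ has period $p$.
\item[(P2)] If $x$ is not periodic and $0<|x-x'|\le\tau$, then the windows at $x$ and $x'$ differ.
\end{enumerate}
Fact (P1) follows from the theorem of Fine and Wilf, as the two windows overlap in at least $2\tau$ positions. In (P2), equal windows would have period $|x-x'|$.

The \emph{identifier} of a window is the least $i\ge0$ such that it occurs at position $i-3\tau_K$. Identifiers are smaller than $n^3$. Let $\F$ be the smallest prime field with more than $n^3$ elements, viewed as $\{0,\dots,|\F|-1\}$. Let $h$ be a uniformly random polynomial over $\F$ of degree less than $24$. Its values are uniform and $24$-wise independent. The same $h$ serves all levels, and it is the only source of randomness. A window with identifier $i$ has the \emph{key} $(h(i),i)$, and so do the positions where it occurs. Keys are compared lexicographically.

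A position $x$ is an \emph{anchor} if
\begin{itemize}
\item exactly one of $x-1$ and $x$ is periodic, or
\item $x$ is not periodic, and its key is smaller than the keys of all other positions in $[x-\tau,x+\tau]$.
\end{itemize}
For fixed $h$ this depends only on $U[x-\tau,x+4\tau)$. The leftmost anchor is $1-3\tau$. Let $\alpha(x)$ be the last anchor at or before $x$, and put $\alpha(x)=0$ if there is none. The set $C_k$ of \emph{cuts} consists of
\begin{itemize}
\item the anchors,
\item the non-periodic $x$ such that $\tau$ divides $x-\alpha(x)$, and
\item the periodic $x$, with period $p$, such that $U[x,x+p)$ is the root of $x$ and $2^{\lfloor\log(\tau/p)\rfloor}$ divides $\lfloor(x-\alpha(x))/p\rfloor$.
\end{itemize}

\begin{lemma}\label{lem:cuts}
For every $h$, every interval of length $\tau_k$ contains at least one and at most $O(1)$ elements of $C_k$.
\end{lemma}

\begin{proof}
By (P1), such an interval contains at most two anchors of the first kind, and it contains at most one of the second kind. On a maximal interval without anchors, the cuts are the positions in one residue class modulo $\tau$ or modulo $p2^{\lfloor\log(\tau/p)\rfloor}$. Both moduli lie in $(\tau/2,\tau]$.
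\end{proof}

A cut can depend on an anchor far to its left. Outside periodic regions this is unlikely. Let $R_k(b)$ be the largest $\ell$ such that $[b,b+\ell)$ contains neither an anchor nor a periodic position of level $k$, and put
\[
G_k(b)=\max_{j\le k}R_j(b)/\tau_k .
\]

\begin{lemma}\label{lem:tail}
$\Pr[G_k(b)\ge L]=O(L^{-4})$, uniformly in $k$, $b$ and the integer $L\ge1$.
\end{lemma}

\begin{proof}
It suffices to show $\Pr[R_k(b)\ge L\tau_k]=O(L^{-4})$ for every level and all large $L$. The lemma then follows by summing $O((2^{k-j}L)^{-4})$ over $j\le k$.

Split $[b,b+L\tau)$ into $L$ intervals of length $\tau$. We may assume that none of its positions is periodic. By (P2), each interval carries $\tau$ distinct windows. Let $\mu_j$ be the least key in the $j$-th interval. If $1<j<L$ and $\mu_j\le\min\{\mu_{j-1},\mu_{j+1}\}$, then by (P2) the position with key $\mu_j$ in that interval is an anchor. So if there is no anchor, then $\mu_1<\dots<\mu_{L'}$ or $\mu_{L'}>\dots>\mu_L$, where $L'=\lfloor L/2\rfloor$. It remains to show the following: for fixed sets $A_1,\dots,A_{L'}$ of $\tau$ windows each, the least keys are strictly decreasing with probability $O(L^{-4})$.

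Let $N_j=A_j\setminus(A_1\cup\dots\cup A_{j-1})$. We select $24$ indices and a nonempty set $A$ such that, for each selected $j$,
\[
A\subseteq A_1\cup\dots\cup A_{j-1}\quad\text{and}\quad |N_j|=O(|A|/\sqrt L).
\]
If $24$ of the sets $N_2,\dots,N_{L'}$ have size at most $\tau/\sqrt L$, select these and take $A=A_1$. Otherwise select the last $24$ indices and let $A$ be the union of the earlier sets. Then $|A|\ge(L'-48)\tau/\sqrt L$, which suffices.

Call a window \emph{small} if its hash value is less than $\lceil L^{1/3}|\F|/|A|\rceil$. This has a probability $\pi\le2L^{1/3}/|A|$, and either $\pi=1$ or $\pi|A|\ge L^{1/3}$. If the least keys decrease, then $A$ contains no small window or every selected $N_j$ contains one. The sets $N_j$ are disjoint, so the second event has probability at most $\prod_j\pi|N_j|=O((L^{-1/6})^{24})=O(L^{-4})$.

The first event is impossible if $\pi=1$. Otherwise let $S$ be the number of small windows in $A$, with mean $\mu\ge L^{1/3}$. When we expand $\E(S-\mu)^{24}$ into centered indicators, only products in which no indicator occurs exactly once survive. Such a product involves $i\le12$ distinct windows and has expectation at most $\pi^i$. Hence $\E(S-\mu)^{24}=O(\mu^{12})$, and Markov's inequality gives $\Pr[S=0]=O(\mu^{-12})=O(L^{-4})$.
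\end{proof}

\subsection{Aligning the levels}

Let $\pred_j(x)$ be the largest element of $C_j$ that is at most $x$. Define $F_0=C_0=\Z$ and
\[
F_k=\{\pred_0(\pred_1(\cdots\pred_{k-1}(x)\cdots)) : x\in C_k\}.
\]
Then $F_0\supseteq F_1\supseteq\dots\supseteq F_K$. An element of $C_k$ moves by less than $\tau_0+\dots+\tau_{k-1}<\tau_k$. A \emph{$k$-block} is an interval $[x,x')$ between consecutive elements of $F_k$. By Lemma~\ref{lem:cuts}, a $k$-block has length less than $2\tau_k$, and $O(1)$ of them start in any interval of length $\tau_k$.

The \emph{name} of a $0$-block is its letter. For $k \ge 1$, the name of a $k$-block is the sequence of the names of its $(k-1)$-blocks. This sequence has length at most $\beta_k$, where $\beta_1=2s$ and, for $k\ge2$, $\beta_k$ is a suitable constant multiple of $B$.

\begin{lemma}\label{lem:fom}
Given $h$, the sets $F_k\cap[0,N]$ are FOM-computable, uniformly in $k$. It is FOM-definable whether two sequences of consecutive $k$-blocks in $[0,N)$ have the same names.
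\end{lemma}

\begin{proof}
The cuts in $[0,N+\tau_K)$ are FOM-definable directly, and depend only on positions below $N+5\tau_K$. We have $x\in F_k$ if and only if there are $x_j\in C_j$ for $0\le j\le k$ with $x_0=x$ and $x_{j-1}=\pred_{j-1}(x_j)$. In such a sequence $x\le x_j<x+\tau_j$. So, given $x$, the element $x_j$ is specified by its rank in $C_j\cap[x,x+\tau_j)$, which takes $O(1)$ bits. We quantify over these $O(K)=O(\log n)$ bits and check all the equations in parallel. Two sequences of $k$-blocks have the same names if and only if, up to translation, they agree in their letters and in $F_0,\dots,F_k$.
\end{proof}

The first part of this proof also gives a locality property. The letters and the cuts of levels at most $k$ in $[x,x+3\tau_k)$ determine whether a $k$-block starts at $x$, and they determine its name. Call a $k$-block starting at $x\ge b$ \emph{$b$-stable} if $[b,x]$ contains an anchor of each level $j\le k$. Since anchors are determined locally, we obtain:
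\begin{enumerate}
\item[(S)] If a $b$-stable $k$-block starts at $x$, then every occurrence of the factor $U[b-\tau_k,x+7\tau_k)$ has a $k$-block with the same name at the corresponding position.
\end{enumerate}

The next lemma describes the blocks that are not stable. If $b$ is periodic at level $k$ with period $p$, let $b^+\le\infty$ be maximal such that $U[b,b^+)$ has period $p$. Otherwise let $b^+=b+3\tau_k$. Note that $b^+$ does not depend on $h$.

\begin{lemma}\label{lem:four}
Fix $h$, $k$ and $b$, and let $\tau=\tau_k$. Divide the $k$-blocks that start at or after $b$ into four consecutive, possibly empty, groups:
\begin{enumerate}
\item those that start before $b+(2+G_k(b))\tau$;
\item the remaining ones that start at or before $b^+-7\tau$;
\item the remaining ones that start before $b^+$;
\item all others.
\end{enumerate}
The blocks in group (4) are $b$-stable. If group (2) is nonempty, then $b$ is periodic at level $k$, and the names in this group form a factor of $zzz\cdots$. Here $z$ is a sequence of $O(1)$ names that depends only on $h$, $k$ and the root of $b$.
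\end{lemma}

\begin{proof}
Let a block of group (4) start at $x$, and suppose that $[b,x]$ has no anchor of some level $j\le k$. Since $x-b\ge R_j(b)$, all positions of $[b,x]$ are periodic at level $j$. By (P1), $U[b,x+3\tau_j)$ has a period $p'\le\tau_j$. As $x\ge b^+\ge b+3\tau$, the position $b$ is periodic at level $k$, and its period $p$ divides $p'$ by the theorem of Fine and Wilf. So $U[b,x+3\tau_j)$ has period $p$, contrary to the choice of $b^+$.

Now let group (2) be nonempty. Then $b^+>b+3\tau$, so $b$ is periodic at level $k$, say with period $p$. Extend $[b,b^+)$ to the maximal interval $[b^-,b^+)$ with period $p$, where $b^-=-\infty$ is allowed. Let $\hat U$ be the $p$-periodic two-sided word that agrees with $U$ on this interval. We determine the cuts of each level $j\le k$ in $I=[b+2\tau,b^+-4\tau)$.

Suppose that $\tau_j\ge p$. At level $j$, all positions of $[b^-,b^+-3\tau_j]$ are periodic with the same root as $b$. If $b^-$ is finite, then $b^--1$ is not periodic, by (P1). So on $I$ the function $\alpha$ has the constant value $b^-$, or $0$ if $b^-=-\infty$. This value does not depend on $j$. Hence $C_j$ agrees on $I$ with $x_0+q_j\Z$, where $q_j=p2^{\lfloor\log(\tau_j/p)\rfloor}$, and $x_0$ is a position at which the root occurs in $\hat U$ and which is the same for all these $j$. Note that $q_j$ divides $q_k$.

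Suppose that $\tau_j<p$. Then $j<k$, and all level-$j$ windows of $\hat U$ occur in $U[b,b+3\tau)$. So they have keys, and we can apply the definitions of level $j$ to $\hat U$. Not all positions of $\hat U$ are periodic, since otherwise $\hat U$ would have a period smaller than $p$. If some are periodic, there is an anchor of the first kind. If none is, then by (P2) a position with the least key is an anchor. Thus the anchors of $\hat U$ form a nonempty $p$-periodic set. They agree with the anchors of $U$ on $[b+\tau,b^+-4\tau)$. Since $p\le\tau$, the cuts of $U$ agree on $I$ with the cuts of $\hat U$, which are $p$-periodic.

So on $I$ the letters and the cuts of levels at most $k$ agree with a configuration on $\Z$ that has period $q_k\le\tau$. Up to translation, this configuration depends only on $h$, $k$ and the root. Its $k$-blocks repeat with $O(1)$ blocks per period, and we let $z$ list their names. For a block of group (2) starting at $x$ we have $[x,x+3\tau)\subseteq I$, so the claim follows from locality.
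\end{proof}

We can now show that all names occur in a few predictable places. The \emph{cells} of level $k$ are the intervals $[i\tau_k,(i+1)\tau_k)$ for $i\in\Z$.

\begin{lemma}\label{lem:cells}
For each level $k$ one can declare some cells \emph{active}, depending on $h$, so that the following holds. Every name of a $k$-block in $[0,N)$ is the name of a $k$-block that starts in an active cell, and
\[
\sum_{i\in\Z}\Pr[\text{cell $i$ is active}]^{1/2}=O(g).
\]
In particular, the expected number of such names is $O(g)$.
\end{lemma}

\begin{proof}
Let $\tau=\tau_k$. Let $\Gamma_k$ contain, for each $a\in\Gamma$, the position $b=a+\tau+1$, and also $b^+$ if it is finite. This set has size $O(g)$ and does not depend on $h$. A cell is active if it meets $[b-c\tau,b+(c+G_k(b))\tau]$ for some $b\in\Gamma_k$, where $c$ is a large constant. By Lemma~\ref{lem:tail} and the subadditivity of the square root, the sum is $O(|\Gamma_k|\sum_{L\ge1}L^{-2})=O(g)$.

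Consider a $k$-block starting at $x\ge0$. Every level has an anchor before $x$, so there is a largest $b_0$ for which the block is $b_0$-stable. By Lemma~\ref{lem:attractor} and (S), we may pass to an occurrence of $U[b_0-\tau,x+7\tau)$ that contains some $a\in\Gamma$. We keep the notation $b_0,x$ for the translated positions. The anchors in $[b_0,x]$ are preserved, so $b_0$ is still maximal.

Put $b=a+\tau+1$. Then $b>b_0$ and $x\ge b-8\tau$. If $x<b$ we are done. Otherwise the block is not $b$-stable, so it belongs to one of the groups (1)--(3) of Lemma~\ref{lem:four}. The blocks of groups (1) and (3) start in active cells. So do the first $|z|$ blocks of group (2), and these carry all the names of that group.
\end{proof}

\subsection{Dictionaries}

Spelling out all names could cost $\Theta(gB)$ per level, which is too much. We show that on average a name splits into a bounded number of entries of a dictionary. The point of the next lemma is that the bound $O(g)$ holds for all levels together.

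\begin{lemma}\label{lem:dict}
There are sets $\Delta_2,\dots,\Delta_K$ of factors of $U$ with $\sum_k|\Delta_k|=O(g)$ and the following properties. The words in $\Delta_k$ have length at most $\tau_k$. Every factor of length at most $\tau_k$ of a value $\val(X)$ is a product of at most four words, each of which has length at most $\tau_{k-1}$ or is a factor of a word in $\Delta_k$.
\end{lemma}

\begin{proof}
A factor of a value is a letter, or a suffix of a value followed by a prefix of a value. By symmetry it suffices to write each prefix of length at most $\tau_k$ as a product of two admissible words.

We define a weighted forest on the variables. Consider a rule $X\to YZ$. If $|\val(Y)|\ge\tau_k$, then $X$ has parent $Y$ and weight $0$. Otherwise $X$ has parent $Z$ and weight $|\val(Y)|$. The variables with rules $X\to a$ have no parent and weight $0$. If $X$ has a parent $X'$, then a prefix of $\val(X)$ of length at most $\tau_k$ is a word no longer than the weight of $X$, followed by a possibly empty prefix of $\val(X')$.

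Let $\delta(X)$ be the total weight of $X$ and its ancestors. Given a residue class modulo $\tau_{k-1}$, mark a variable $X$ with parent $X'$ if $(\delta(X'),\delta(X)]$ meets the class. A variable of weight $w$ is marked for a fraction $\min\{1,w/\tau_{k-1}\}$ of the classes. Choose a class for which the number of marked variables is at most the average. For each marked $X$, put the longest prefix of $\val(X)$ of length at most $\tau_k$ into $\Delta_k$.

Starting from any variable, follow parents until the current variable is marked or has no parent. The variables passed before it have total weight less than $\tau_{k-1}$. This gives the required product.

A rule $X\to YZ$ with $|\val(Y)|=w$ contributes to the averages a total of
\[
\sum_{k:\,\tau_k>w}\min\{1,w/\tau_{k-1}\}\le 1+1+\tfrac12+\tfrac14+\dots=3 . \qedhere
\]
\end{proof}

Let $I_1,\dots,I_m$ be the intervals occupied by $w_1,\dots,w_m$. For $1\le k\le K$, at most two $k$-blocks meet $I_i$ without being contained in it. The $(k-1)$-blocks that lie both in such a $k$-block and in $I_i$, if there are any, form a \emph{fringe} of level $k$. The fringes of $I_i$ of all levels, together with the $K$-blocks inside $I_i$, partition $I_i$.

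Let $Q_k$ be the set consisting of the names of the $k$-blocks in $[0,N)$ and the name sequences of the fringes of level $k$. Each $q\in Q_k$ is a sequence of at most $\beta_k$ names of level $k-1$. For a set $S$ of such sequences, let $\varphi(q,S)$ be the least number of factors in a factorization of $q$ into single names and members of $S$.

\begin{lemma}\label{lem:short}
There are sets $D_1,\dots,D_K$, depending on $h$, such that always $\sum_k|D_k|\beta_k^3=O(gB^5)$, and for each $k$,
\[
\E\sum_{q\in Q_k}\varphi(q,D_k)=O(g).
\]
\end{lemma}

\begin{proof}
For $k=1$ take the set $D$ from (B). Then $|D|\beta_1^3\le8g$ and $\varphi(q,D)\le5$. Moreover $\E|Q_1|=O(g)$ by Lemma~\ref{lem:cells} and $m\le g$.

Let $k\ge2$ and $\tau=\tau_{k-1}$. For each $u\in\Delta_k$ fix an occurrence in $U$, and put the following into $D_k$:
\begin{itemize}
\item the name sequences of all runs of consecutive $(k-1)$-blocks inside this occurrence;
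\item for each periodic window of level $k-1$ inside $u$, all factors of length at most $\beta_k$ of $zzz\cdots$, where $z$ belongs to its root as in Lemma~\ref{lem:four}.
\end{itemize}
The occurrence contains $O(B)$ blocks and, by (P1), $O(B)$ different roots. Each root contributes $O(B)$ sequences. So $|D_k|=O(|\Delta_k|B^2)$, and the first claim follows from Lemma~\ref{lem:dict}.

Let $J$ be an interval of length at most $3\tau_k$ that does not depend on $h$, and let $\nu(J)$ be the number of borders in it. By Lemma~\ref{lem:dict} we can split $J$, independently of $h$, into $O(1+\nu(J))$ segments, each of which is blank, has length at most $\tau$, or carries a factor of a word in $\Delta_k$. Put
\[
Y_J=\sum_{\text{segments }[a,a')}\big(1+G_{k-1}(a+\tau)\big).
\]
Lemma~\ref{lem:tail} and Minkowski's inequality give $(\E Y_J^2)^{1/2}=O(1+\nu(J))$.

We claim that $\varphi(q,D_k)=O(Y_J)$ whenever $q\in Q_k$ is spelled by consecutive $(k-1)$-blocks inside $J$. Group these blocks by the segment in which they start. None starts in a blank segment, since $q$ describes a factor of $T$. Only $O(1)$ start in a segment of length at most $\tau$. Now let $[a,a')$ carry a factor of $u\in\Delta_k$, and put $b=a+\tau$. The $O(1)$ blocks that start before $b$ or after $a'-7\tau$ are taken singly. If other blocks remain, then the window at $b$ lies inside the segment, and we divide them as in Lemma~\ref{lem:four} at level $k-1$. Groups (1) and (3) have $O(1+G_{k-1}(b))$ blocks, which are taken singly. The blocks from group (2) spell a member of $D_k$ of the second kind. By (S), the blocks from group (4) reappear in the fixed occurrence of $u$, so they spell a member of the first kind. This proves the claim.

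A $k$-block that starts in cell $i$ lies in $J_i=[i\tau_k,(i+3)\tau_k)$, and $O(1)$ of them start there. By Lemma~\ref{lem:cells} and the Cauchy--Schwarz inequality, the expected contribution of the names of $k$-blocks is at most
\[
\sum_i\Pr[\text{cell $i$ is active}]^{1/2}\cdot O(1+\nu(J_i))=O(g),
\]
because each border lies in three of the intervals $J_i$. A fringe of level $k$ lies within the first or the last $\min\{2\tau_k,|I_i|\}$ positions of some $I_i$. These $2m$ intervals do not depend on $h$, and each border lies in at most two of them. So the fringes also contribute $O(g)$ in expectation.
\end{proof}

\subsection{Constructing the bracketings}

The dictionaries $D_k$ come from the unknown SLP. The algorithm replaces them by dictionaries that it finds by counting.

\begin{proof}[Proof of Proposition~\ref{prop:words}]
Fix $h$. Let $P_k$ be the set of nonempty sequences that are factors of at least $\beta_k^2$ members of $Q_k$. Each member has at most $\beta_k^2$ nonempty factors, so $|P_k|\le|Q_k|$. The set $P_k$ is closed under nonempty prefixes. At most $|D_k|\beta_k^2$ members of $Q_k$ have a nonempty factor in $D_k\setminus P_k$, and these satisfy $\varphi(q,P_k)\le\beta_k$. All other members satisfy $\varphi(q,P_k)\le\varphi(q,D_k)$. Therefore
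\begin{equation}\label{eq:popular}
\sum_{q\in Q_k}\varphi(q,P_k)\le\sum_{q\in Q_k}\varphi(q,D_k)+|D_k|\beta_k^3 .
\end{equation}

For each $q\in Q_k$ choose a factorization that attains $\varphi(q,P_k)$, namely the one whose bit vector of split points is least. Bracket each factor from the left, and then bracket the sequence of factors from the left. Doing this at all levels brackets every block and every fringe in $[0,N)$, in a way that depends only on its level and its names. Finally, bracket the sequence of fringes and $K$-blocks of each $I_i$ from the left.

We count the distinct subterms. There are at most $g$ letters. Level $k$ adds at most one subterm for each member of $P_k$, and fewer than $\varphi(q,P_k)$ further subterms for each $q\in Q_k$. This is at most twice the left side of \eqref{eq:popular}. The last step adds $O(mK+N/\tau_K)=O(gK)$ subterms. By Lemma~\ref{lem:short} and \eqref{eq:param}, the expected cost is
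\[
O(gK+gB^5)=O(g\,\lambda(y)).
\]

Given $h$, the sets $Q_k$ and $P_k$ are FOM-definable by Lemma~\ref{lem:fom}, with each sequence represented by its first occurrence. A factorization takes at most $\beta_k=O(\log n)$ bits, so we can quantify over all of them. The intervals of the bracketing of $w_i$ are the singletons, the initial unions of blocks within a factor, the initial unions of factors within a fringe or block inside $I_i$, and the initial unions from the last step. So they are definable at all levels simultaneously. The cost is FOM-computable as well, since two subterms are equal exactly when their letters and intervals agree up to translation. There are only $|\F|^{24}=n^{O(1)}$ polynomials $h$. We try all of them and output a result of least cost.
\end{proof}

\section{Balancing over free term algebras}\label{sec:terms}

Let $t$ be a term of size $n$ with $d$ distinct subterms. Let $\sigma$ be the number of its distinct symbols, or $2$ if that is larger, and let $g$ be the size of a smallest TSLP for $t$. Note that $g\le d\le n$. Recall that $M=\min\{n/\log_\sigma n,d\}$.

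The \emph{minimal dag} of $t$ has the distinct subterms as nodes, and one edge from each subterm for each of its arguments. An edge is \emph{private} if no other edge has the same target. The private edges form a forest. A node $u$ is \emph{linear} if exactly one private edge starts at it. Replacing the corresponding argument, the private child of $u$, by the hole gives a context $a(u)$, which we regard as a letter.

A \emph{thread} is a maximal sequence $u_1,\dots,u_\ell$ of linear nodes, $\ell\ge1$, in which each node is the private child of the previous one. Its \emph{word} is $a(u_1)\cdots a(u_\ell)$. We write $u_{\ell+1}$ for the private child of $u_\ell$, which is not linear. The threads partition the linear nodes.

For the analysis, fix a TSLP for $t$ with $g$ gates. Each context gate has a \emph{spine word}. For an $\hat f_i$-gate this is its value, taken as a single letter. For a $\circ$-gate it is the product of the spine words of its arguments. Every gate contributes to $t$, so spine words have length at most $n$.

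\begin{lemma}\label{lem:threads}
There are at most $4g$ nonlinear nodes and at most $4g$ threads. The concatenation of all thread words is a product of $O(g)$ words, each of which is a letter or a factor of a spine word.
\end{lemma}

\begin{proof}
Let $R$ be the set of values of the gates of sort term. Then $t\in R$ and $|R|\le g$. All arguments of a letter in a spine word, other than the hole, belong to $R$. By induction over the gates, every subterm $u$ of $t$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $u$ and all its arguments belong to $R$;
\item[(ii)] $u=a_1(a_2(\cdots a_j(u')\cdots))$, where $a_1\cdots a_j$ is a nonempty suffix of a spine word and $u'\in R$.
\end{enumerate}
So each node of the dag has at most one outgoing edge that ends outside $R$.

Hence at most $d$ edges enter the $d-|R|$ nodes outside $R$. Each of these nodes is entered at least once, so at most $|R|$ of them are entered more than once. The forest of private edges therefore has at most $2g$ roots. All but at most one of the private children of any node lie in $R$. So in this forest the sum of $\deg(u)-1$ over the inner nodes is at most $g$, where $\deg$ counts children. Thus there are at most $g$ nodes with two or more children, and at most $3g$ leaves. Different threads have different nonlinear nodes $u_{\ell+1}$, which bounds the number of threads.

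Call a linear node \emph{regular} if neither it nor its private child lies in $R$. At most $2g$ linear nodes are not regular. A regular node $u$ has the form (ii), and its private child must be the argument in the hole of $a_1$. So $a(u)=a_1$, $j\ge2$, and the private child is $a_2(\cdots a_j(u')\cdots)$. Repeating this argument shows that consecutive regular nodes of a thread spell a factor of a spine word.
\end{proof}

\begin{proposition}\label{prop:compress}
From $t$ one can compute in FOM a bounded hierarchy with $O(g\,\lambda(M/g))$ types.
\end{proposition}

\begin{proof}
Every node of $t$ whose subterm belongs to a thread $u_1,\dots,u_\ell$ lies on a unique downward path $v_1,\dots,v_{\ell+1}$ with subterms $u_1,\dots,u_{\ell+1}$. We call this path an \emph{occurrence} of the thread. With the ancestor relation and equality of subterms, the occurrences and the thread words are FOM-definable.

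We first compute bracketings of the thread words, if there are any. For an integer $s$ with $2\le s\le\log n$, replace each letter $a$ by $a\#^{\min\{|a|,s\}-1}$, where $\#$ is a new letter. Apply Proposition~\ref{prop:words} to the padded words, with $n^2$ in place of $n$ and a number $g^*$ in place of $g$. Do this for all admissible pairs $(g^*,s)$ and keep a result of least cost. Then erase the letters $\#$. Every remaining subterm arises from an old one by erasing, so the cost does not increase.

To bound the cost, consider
\[
s=\max\{2,\lfloor\tfrac1{12}\log_{\sigma+2}g\rfloor\}
\]
and $g^*=cg$ for a large constant $c$. Let $T$ be the concatenation of the padded words and let $N=|T|$.

Condition (A) follows from Lemma~\ref{lem:threads}. We need fewer than $s$ variables for the powers of $\#$, two variables for each of the $O(g)$ letters involved, and one variable for each $\circ$-gate.

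For condition (B), take $D=\emptyset$ if $s=2$. Otherwise let $D$ consist of the factors of $T$ of length at most $2s$ that contain no letter of size at least $s$. A factor of length at most $2s$ contains at most two such large letters, so it splits as required. A word in $D$ is determined by its length, its number of leading symbols $\#$, and its sequence of other letters. These letters have total size at most $3s$, so their prefix notations, including the holes, have total length at most $6s$. Hence
\[
|D|\le(2s+1)^2(\sigma+2)^{6s}\le(2s+1)^2\sqrt g\le g^*/s^3 .
\]

Next we show that
\begin{equation}\label{eq:length}
N\le\min\{sd,\;2n+8gs\}.
\end{equation}
The first bound is clear. For the second, choose for each linear node $u$ one node of $t$ with subterm $u$. Call a node of $t$ \emph{big} if its subterm has size at least $s$. There are three kinds of chosen nodes.
\begin{itemize}
\item Those whose private child is not big contribute at most $2s$ per thread. The first contributes at most $s$, and the letters of the others have total size less than $s$.
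\item Those with two big children number at most $n/s$, since the minimal big subtrees are disjoint. They contribute at most $n$.
\item Any other chosen node is big, and its letter consists of the node itself and the subtrees of its children that are not big. These node sets are pairwise disjoint, so they contribute at most $n$.
\end{itemize}
This proves \eqref{eq:length}.

The cost is $O(g\,\lambda(N/(gs)))$, and $\lambda(N/(gs))\le\lambda(d/g)$ by \eqref{eq:length}. We also have $\lambda(N/(gs))=O(\lambda(n/(g\log_\sigma n)))$. If $g\ge\sqrt n$, this follows from \eqref{eq:length} and $s=\Omega(\log_\sigma n)$. If $g<\sqrt n$, it holds because $N/(gs)\le n$ and $n/(g\log_\sigma n)\ge\sqrt n/\log n$. So the cost is $O(g\,\lambda(M/g))$.

It remains to define the hierarchy. Let $V_v$ be the node set of the subtree at $v$. Call $v$ \emph{principal} if its subterm is nonlinear or is the first node of a thread. The root is principal, and so is every child other than the private child of a linear node. The hierarchy consists of
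\begin{itemize}
\item all singletons,
\item the sets $V_v$ for principal $v$, and
\item the sets $V_{v_i}\setminus V_{v_{j+1}}$, for each occurrence $v_1,\dots,v_{\ell+1}$ of a thread and each interval $[i,j]$ of the bracketing of its word.
\end{itemize}
If the subterm at $v$ is nonlinear, then $V_v$ splits into $\{v\}$ and at most $r$ principal subtrees. A set $V_{v_i}\setminus V_{v_{i+1}}$ splits in the same way. The sets $V_{v_1}$ and the sets for longer intervals split into two members. So the hierarchy is $(r+1)$-bounded.

By induction on the size, the type of $V_v$ is determined by the subterm at $v$, and the type of $V_{v_i}\setminus V_{v_{j+1}}$ is determined by the corresponding subterm of the bracketing. There are at most $g$ labels and at most $8g$ subterms at principal nodes. So the number of types exceeds the cost by at most $9g$.
\end{proof}

\begin{theorem}[balancing with nearly minimal size]\label{thm:main}
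Fix a bound on the ranks. Given a term $t$ of size $n \ge 2$, one can compute in $\TC^0$ a TSLP for $t$, in EC-representation, of depth $O(\log n)$ and size
\[
O\big(g\cdot\lambda(M/g)\big),
\]
where $g$ is the size of a smallest TSLP for $t$ and $M=\min\{n/\log_\sigma n,d\}$. In particular, the size is
\[
O\Big(\min\Big\{\frac{n}{\log_\sigma n},\; d,\; g\,\frac{\log n}{\log\log n}\Big\}\Big).
\]
\end{theorem}

\begin{proof}
Apply Propositions~\ref{prop:compress}, \ref{prop:balance} and~\ref{prop:tslp}, in this order. For the second bound, note that $\lambda(M/g)\le\lambda(n)$ and $g\,\lambda(M/g)=O(g+M)$. Moreover $g=O(M)$, because $g\le d$ and, by \cite{GHJLN}, $g=O(n/\log_\sigma n)$.
\end{proof}

\section{Applications}

\subsection{The smallest grammar problem}

\begin{corollary}
Let a word of length $n$ over $\sigma\ge2$ letters be given, whose smallest SLP has $g$ variables. One can compute in $\TC^0$ an SLP for it of depth $O(\log n)$ with $O(g\,\lambda(n/(g\log_\sigma n)))$ variables.
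\end{corollary}

\begin{proof}
View the word $a_1\cdots a_n$ as the term $a_1(\cdots a_n(\bot)\cdots)$. This term has a TSLP of size $g+2$. Apply Theorem~\ref{thm:main}. In the result, replace each gate $\sub(X,\bot)$ by $X$ and each gate $a(\bot)$ or $\hat a_1$ by the letter $a$. Delete $\bot$ and read all other operations as concatenations.
\end{proof}

\subsection{Regular expressions and semirings}

\begin{corollary}
Let $t$ be an expression of size $n$ over a fixed semiring, or a regular expression over a fixed alphabet, and define $g$ and $M$ from its syntax tree. One can compute in $\TC^0$ an equivalent circuit over the same algebra of depth $O(\log n)$ and size $O(g\,\lambda(M/g))$.
\end{corollary}

\begin{proof}
The proofs of \cite[Theorems~6.2 and~6.3]{GL} give a $\TC^0$ translation for both cases. It takes a TSLP in EC-representation whose depth is logarithmic in its size. It replaces each gate by a bounded number of gates over the algebra, and increases the depth by a constant factor. Take the TSLP from Theorem~\ref{thm:main} and add $n$ isolated constant gates, so that the depth condition holds. Apply the translation and discard the gates that stem from the added ones.
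\end{proof}

\section{Future work}

We have not shown that the factor $\lambda(M/g)$ is necessary. An unconditional superconstant lower bound would separate $\TC^0$ from NP: if the two classes were equal, one could compute in $\TC^0$ a smallest TSLP of logarithmic depth, which has size $O(g)$ by \cite{GJL}. In the other direction, a worst-case ratio of $o(\log n/\log\log n)$ would require progress on addition chains \cite{Charikar}.

Two further questions concern the construction itself. Our threshold circuits try all hash functions and are therefore of large polynomial size. It would be interesting to know whether size $n^{1+\varepsilon}$ is possible. We have also treated the maximal rank as a constant, and the best dependence on it remains to be determined.

\end{document}
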